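\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmq}[theo]{Remark}
\newenvironment{dem}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Cc}{{\mathcal C}_0^\infty}

\begin{document}

\title{Branching of Wigner measures at a pseudo Jahn-Teller crossing, without normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract}: {\it Fermanian Kammerer and Rousse determined how two-scale Wigner measures are shared between three modes at the crossing of the pseudo Jahn-Teller potential. We give a short proof of their theorem. At distance $\sqrt\eps$ from the crossing, the renormalized Wigner transform converges to a solution of an ordinary differential equation along straight lines. One flux estimate connects this solution with the ingoing and outgoing measures, and also treats the part of these measures which lies at infinity.}}

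\section{Introduction}

The subject of this article is the limit $\eps\to0$ in the system
\begin{equation}\label{eq:schro}
i\eps\partial_t\psi^\eps=-\frac{\eps^2}{2}\Delta_q\psi^\eps+V(q)\psi^\eps,\qquad (q,t)\in\R^2\times\R,
\end{equation}
where the data $\psi^\eps_{|t=0}$ form an arbitrary bounded family of $L^2(\R^2,\C^3)$ and
\[
V(q)=q_1J_1+q_2J_2,\qquad
J_1=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&0\end{pmatrix},\qquad
J_2=\frac1{\sqrt2}\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix}.
\]
This is the pseudo Jahn-Teller potential of molecular dynamics. Its eigenvalues $|q|$, $-|q|$ and $0$ meet at the origin. Elsewhere the Wigner measures of $(\psi^\eps)$ split into three modes, each carried by its own classical flow \cite{GMMP}. The problem is to describe what leaves the origin in terms of what reaches it.

\medskip

For two modes, the transition probability goes back to Landau \cite{La} and Zener \cite{Ze}. Hagedorn \cite{Ha} propagated wave packets through a crossing, and \cite{FGH,Cu} contain recent results of this kind. General data were treated by Fermanian Kammerer and G\'erard \cite{FG02,FG03} with two-scale Wigner measures and a microlocal normal form (see also \cite{CdV,FM}). The branching formula for \eqref{eq:schro} is due to Fermanian Kammerer and Rousse \cite{FR}, and theirs is the only proof of it that we know. They conjugate the equation by a Fourier integral operator, refine the result by a second, two-microlocal, normal form, and prove a hyperbolic estimate. They then compute a $3\times3$ scattering matrix, previously studied in \cite{CH,BE}, by contour integrals. A separate argument in the Weyl--H\"ormander calculus deals with the measure at infinity.

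\medskip

We prove the same theorem without transforming the equation. Put $h=\sqrt\eps$ and $q=hx$. Then \eqref{eq:schro} becomes
\[
\Bigl(\eps D_t+\tfrac12|hD_x|^2+hV(x)\Bigr)\psi^\eps=0 ,
\]
in which the potential is a \emph{subprincipal} term. The crossing has disappeared from the principal symbol, and the usual transport equation for a Wigner measure $M$ reads
\[
p\cdot\nabla_xM+i[V(x),M]=0 .
\]
This is already the Landau--Zener equation for a density matrix, along the lines directed by $p$. Two estimates turn this remark into a proof. The first says that the region $|x|\lesssim1$ carries a mass $O(h)$, so that $M$ exists after division by $h$. The second says that the flux of each mode is almost conserved between $|x|\gg1$ and $|q|\ll1$. Since $V$ is linear, the commutator formula behind the second estimate has no remainder.

\medskip

Several ingredients are borrowed. The division into an inner and an adiabatic region is used for wave packets in \cite{Ha,FGH}. Wigner measures are combined with a blow-up of a singular point in \cite{Ni,FGL}, for scalar equations. Our first estimate is a local smoothing estimate (see \cite{CS}) and plays the part of the hyperbolic estimate of \cite{FG02,FR}. The second uses the first corrector of adiabatic perturbation theory (see \cite{Te}), a form of which appears in the analysis at infinity of \cite{FG02,FR}. The reduction of spin $1$ to spin $1/2$ is Majorana's \cite{Ma}. What we add is the use of the renormalized measure $M$, together with the flux estimate, in place of the normal forms.

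The theorem is stated in Section~\ref{sec:main}. Section~\ref{sec:red} contains the two estimates and the inner limit, Section~\ref{sec:scat} solves the model equation, and Section~\ref{sec:meas} concludes. The two-level Landau--Zener formula is proved in the Appendix.

\section{Main result}\label{sec:main}

We first recall the setting of \cite{FR}. For $q\neq0$ and $\ell\in\{+1,-1,0\}$, let $\Pi^\ell(q)$ be the eigenprojector of $V(q)$ for the eigenvalue $\ell|q|$. It has rank one and is homogeneous of degree $0$. The trajectories of the mode $\ell$ are the Hamiltonian curves of $\lambda^\ell=\tau+|p|^2/2+\ell|q|$ in the phase space $\R^6_{q,t,p,\tau}$. They conserve $q\wedge p=q_1p_2-q_2p_1$. Those which meet the crossing set $S$ therefore lie in $I$, where
\[
S=\{q=0,\ \tau+|p|^2/2=0\},\qquad I=\{q\wedge p=0\}.
\]

Let $\op_\eps$ be the semiclassical Weyl quantization in the variables $(q,t)$. Let $\mathcal A$ be the space of smooth matrix-valued functions $a(q,t,p,\tau,\eta)$ which vanish for $(q,t,p,\tau)$ outside a compact subset of $\{p\ne0\}$, and which are independent of $\eta$ near $\eta=+\infty$ and near $\eta=-\infty$. Along a subsequence, for all $a\in\mathcal A$,
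\begin{equation}\label{eq:two}
\Bigl(\op_\eps\bigl(a(\cdot,\tfrac{q\wedge p}{\sqrt\eps})\bigr)\psi^\eps,\psi^\eps\Bigr)\longrightarrow
\tr\int_{I\times\overline\R}a\,d\nu+\tr\int_{I^c}a\bigl(\cdot,{\rm sgn}(q\wedge p)\infty\bigr)\,d\mu .
\end{equation}
On the left, one may multiply $\psi^\eps$ by a cutoff in $t$ equal to $1$ near the support of $a$. The positive matrix-valued Radon measures $\mu$ and $\nu$ are the Wigner measure and the two-scale Wigner measure of $(\psi^\eps)$ \cite{Mi,FG02}. On $\{q\ne0\}$ one has $\nu=\sum_\ell\nu^\ell\,\Pi^\ell$. The scalar measure $\nu^\ell$ is supported in $\{\lambda^\ell=0\}$ and is invariant under the flow of $\lambda^\ell$, along which $\eta$ is constant \cite{FG02}. These facts about the region without crossing serve only to define the traces of $\nu^\ell$, as follows.

Fix $\rho_0=(0,t_0,p_0,\tau_0)\in S$ with $p_0\neq0$. With $J_3=-i[J_1,J_2]$, a direct computation gives the commutation relations of a spin:
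\begin{equation}\label{eq:spin}
[y\cdot J,\,y'\cdot J]=i\,(y\times y')\cdot J,\qquad y,y'\in\R^3 .
\end{equation}
Thus a rotation of $q$ amounts to conjugating $V$ by a constant unitary matrix $e^{i\theta J_3}$, and we may assume that $p_0=(|p_0|,0)$. Let $\Omega$ be a small ball centered at $(t_0,p_0,\tau_0)$, with $p_1>0$ on $\overline\Omega$. Above $\Omega$, we use on $I\times\overline\R$ the coordinates
\[
q_1\quad\text{and}\quad\zeta=(t,p,\tau,\eta).
\]
The ingoing side is $q_1<0$ and the outgoing side is $q_1>0$. On $\{\pm q_1>0\}$ the flow is generated by $p_1\partial_{q_1}+\partial_t\mp\ell\,|p|^{-1}p\cdot\nabla_p$, which is smooth up to $q_1=0$ and transverse to it. By invariance, $p_1\nu^\ell=dq_1\,\nu^\ell_{q_1}(d\zeta)$, where $\nu^\ell_{q_1}$ has weak limits as $q_1\to0^-$ and $q_1\to0^+$. These limits are the traces $\nu^\ell_{in}$ and $\nu^\ell_{out}$, and they are carried by $S\times\overline\R$. (Disintegrating with respect to $q\cdot p/|p|$, or to the time of the flow, gives the same six measures up to a common positive factor.) In particular, for $\kappa\in\Cc(\R\setminus\{0\})$ and $a$ continuous and compactly supported in $\Omega\times\overline\R$,
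\begin{equation}\label{eq:trace}
\lim_{\delta\to0^+}\int\frac{p_1}{\delta}\,\kappa\Bigl(\frac{q_1}\delta\Bigr)a(\zeta)\,d\nu^\ell
=\langle\nu^\ell_{in},a\rangle\int_{-\infty}^0\kappa+\langle\nu^\ell_{out},a\rangle\int_0^{+\infty}\kappa .
\end{equation}

\begin{theo}[Fermanian Kammerer and Rousse \cite{FR}]\label{theo:main}
Let $\rho_0\in S$ with $p_0\neq0$. Suppose that, near $\rho_0$, the restrictions of $\nu^+_{in}$, $\nu^-_{in}$, $\nu^0_{in}$ to $\{|\eta|<\infty\}$ are pairwise mutually singular. Then, near $\rho_0$ and on the whole fibre $\overline\R$,
\begin{equation}\label{eq:link}
\begin{pmatrix}\nu^+_{out}\\ \nu^-_{out}\\ \nu^0_{out}\end{pmatrix}
=\begin{pmatrix}(1-T)^2&T^2&2T(1-T)\\ T^2&(1-T)^2&2T(1-T)\\ 2T(1-T)&2T(1-T)&(1-2T)^2\end{pmatrix}
\begin{pmatrix}\nu^+_{in}\\ \nu^-_{in}\\ \nu^0_{in}\end{pmatrix},
\end{equation}
where $T=T(p,\eta)=\exp\bigl(-\frac{\pi\eta^2}{2|p|^3}\bigr)$ and $T(p,\pm\infty)=0$.
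\end{theo}

The assumption of mutual singularity enters only in the last lines of Section~\ref{sec:finite}, and it is used there pointwise. So the statement also holds with ``near $\rho_0$'' replaced, in both places, by ``above $E$'', for any Borel set $E\subset\Omega$.

\section{Reduction to a model equation}\label{sec:red}

We first bound the mass near the crossing. We then study the region $|q|\lesssim\sqrt\eps$, and finally the region $\sqrt\eps\ll|q|\ll1$.

\subsection{A smoothing estimate}

Set $h=\sqrt\eps\le1$ and $x=q/h$. For a matrix-valued symbol $A(x,t,p,\tau)$, put
\[
\Op(A)=\op_\eps\bigl(A(q/h,t,p,\tau)\bigr).
\]
We write $A=\cO(\phi)$ if $A$, and each of its iterated derivatives with respect to $\partial_x$, $\partial_t$, $h\partial_p$, $\partial_\tau$, is bounded by a constant times $\phi$. Constants never depend on $\eps$, nor on the parameters $\Lambda,\delta,\gamma,R$ introduced below. We use three textbook facts \cite[Chapters 4 and 5]{Zw}.
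\begin{itemize}
\item[(a)] If $A=\cO(1)$, then $\Op(A)$ is uniformly bounded on $L^2(\R^3)$.
\item[(b)] If moreover $\varphi\in\Cc(\R_t\times\R^2_p)$, then the product of $\Op(A)$ and $\varphi(t,\eps D_q)$, in either order, is $\Op(\varphi A)+O(h)$ in operator norm.
\item[(c)] If $(v^\eps)$ is bounded in $L^2(\R^3,\C^3)$, there is a positive matrix-valued measure $M$ such that, along a subsequence, $(\Op(A)v^\eps,v^\eps)\to\tr\int A\,dM$ for all $A\in\Cc(\R^6)$.
\end{itemize}
Indeed, the dilation $(q,t)=h(x,t')$ turns $\Op(A)$ into the Weyl operator with parameter $1$ and symbol $A(x,ht',hp,h\tau)$. Then (a) is the Calder\'on--Vaillancourt theorem and (b) is the composition formula at leading order. Fact (c) is the existence of Wigner measures. Its proof by the sharp G\aa rding inequality applies because, in the variables $(x,t)$, $\Op(A)$ is the $h$-quantization of $A(x,t,p,h\tau)$.

Choose $c_0>0$ and a real function $\varphi\in\Cc(\R\times\{p_1>c_0\})$ such that $\varphi(t,p)=1$ on $\Omega$. Set
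\[
u=\varphi(t,\eps D_q)\psi^\eps,\qquad W(A)=(\Op(A)u,u).
\]
By (b), we may replace $\psi^\eps$ by $u$ in \eqref{eq:two} for observables supported above $\Omega$. With $Q=\eps D_t-\frac{\eps^2}2\Delta_q+V(q)$, we have
\[
Qu=\eps f,\qquad f=i\bigl(V(\nabla_p\varphi)-\partial_t\varphi\bigr)(t,\eps D_q)\,\psi^\eps ,
\]
and $u$ and $f$ are bounded in $L^2(\R^3)$.

The definition of the Weyl quantization gives the exact formulas
\begin{equation}\label{eq:prod}
x_j\Op(A)=\Op\bigl(x_jA+\tfrac{ih}2\partial_{p_j}A\bigr),\qquad
\Op(A)\,x_j=\Op\bigl(x_jA-\tfrac{ih}2\partial_{p_j}A\bigr).
\end{equation}
The commutator with the scalar quadratic part of $Q$ is exact as well. Hence $\frac i\eps[Q,\Op(A)]=\Op(\cL A)$ with $\cL=h^{-1}\cL_0+\cL_1$ and
\[
\cL_0A=p\cdot\nabla_xA+i[V(x),A],\qquad
\cL_1A=\partial_tA-\frac12\sum_{j=1}^2[J_j,\partial_{p_j}A]_+ ,
\]
where $[\cdot,\cdot]_+$ is the anticommutator. For compactly supported $A$, it follows that
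\begin{equation}\label{eq:wigner}
W(\cL A)=i(\Op(A)u,f)-i(\Op(A)f,u).
\end{equation}

\begin{lem}\label{lem:smooth}
Let $\Lambda\geq1$ and $Y_\Lambda=x_1/\Lambda+i$. Then $\|Y_\Lambda^{-1}u\|^2\le Ch\Lambda$. Moreover, if $A$ is compactly supported and $A=\cO(|Y_\Lambda|^{-2})$, then
\[
|W(A)|\le Ch\Lambda,\qquad |W(\cL A)|\le C\sqrt{h\Lambda}.
\]
\end{lem}

\begin{dem}
Put $\varrho=h\Lambda$ and $\phi=|Y_\Lambda|^{-2}=(1+q_1^2/\varrho^2)^{-1}$. Since $V$ is Hermitian,
\[
\partial_t|u|^2+{\rm div}_q\,\re(\eps D_qu\cdot\bar u)=-2\im(f\cdot\bar u).
\]
The density, the current and the right-hand side are integrable on $\R^3$. Testing against $\varrho\arctan(q_1/\varrho)$ gives
\[
\re(\phi\,\eps D_{q_1}u,u)\le\pi\varrho\,\|f\|\,\|u\|\le C\varrho .
\]
Take a real function $\beta_0\in\Cc(\R)$ with $\beta_0(p_1)^2=p_1-c_0$ on the support of $\varphi$, and let $\beta=\beta_0(\eps D_{q_1})$. Then $\eps D_{q_1}u=c_0u+\beta^2u$, so that
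\[
\re(\phi\,\eps D_{q_1}u,u)=c_0(\phi u,u)+(\phi\beta u,\beta u)+\re([\phi,\beta]\beta u,u).
\]
The second term is nonnegative. Writing $\beta$ as a superposition of translations, we get $\|[\phi,\beta]\|\le C\eps\sup|\partial_{q_1}\phi|\le C\eps/\varrho\le C\varrho$. Thus $(\phi u,u)\le C\varrho$, which is the first claim.

If $A=\cO(\phi)$, then by \eqref{eq:prod} the operators $\overline Y_\Lambda\Op(A)Y_\Lambda$, $\Op(A)Y_\Lambda$ and $\overline Y_\Lambda\Op(A)$ have symbols $\cO(1)$. They are bounded by (a). It remains to write $u=Y_\Lambda\,(Y_\Lambda^{-1}u)$ in $W(A)$ and in the right-hand side of \eqref{eq:wigner}.
\end{dem}

\subsection{The inner region}

On $\R^2_x\times\Omega$ we use the coordinates $x_1$ and $\zeta=(t,p,\tau,\eta)$, where now $\eta=x\wedge p=q\wedge p/\sqrt\eps$. In these coordinates $p\cdot\nabla_x=p_1\partial_{x_1}$, and for some constant $C_0$,
\begin{equation}\label{eq:size}
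C_0^{-1}|\eta|\le|x|\le C_0(|x_1|+|\eta|).
\end{equation}
Let $U(x_1,\zeta)$ be the unitary matrix which solves the model equation
\begin{equation}\label{eq:model}
ip_1\partial_{x_1}U=V(x)\,U,\qquad U(0,\zeta)={\rm Id}.
\end{equation}

\begin{prop}\label{prop:inner}
There is a positive matrix-valued Radon measure $m$ on $\Omega\times\R_\eta$ such that, along a subsequence, for all $A\in\Cc(\R^2\times\Omega)$,
\[
h^{-1}W(p_1A)\longrightarrow\tr\iint U^*AU\,dx_1\,m(d\zeta).
\]
\end{prop}

\begin{dem}
The family $v^\eps=h^{-1/2}(x_1+i)^{-1}u$ is bounded in $L^2$ by Lemma~\ref{lem:smooth}. For fixed $A$, \eqref{eq:prod} gives
\[
h^{-1}W(A)=\bigl(\Op((1+x_1^2)A)v^\eps,v^\eps\bigr)+O(h).
\]
By (c), along a subsequence, $h^{-1}W$ converges to a positive matrix-valued Radon measure, which we view as a linear form $M(A)$. By Lemma~\ref{lem:smooth} with $\Lambda=1$,
\[
h^{-1}W(\cL_0A)=W(\cL A)-W(\cL_1A)=O(\sqrt h),
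\]
so $M(\cL_0A)=0$. Now \eqref{eq:model} gives $\cL_0(UAU^*)=p_1U(\partial_{x_1}A)U^*$. Therefore the positive measure $A\mapsto M(p_1UAU^*)$ has zero derivative in $x_1$, and it is of the form $dx_1\otimes m$.
\end{dem}

\subsection{The adiabatic region}

The next proposition expresses the approximate conservation of the flux of each mode. The functions $k$ and $a$ may depend on $\eps$ and on the other parameters.

\begin{prop}\label{prop:flux}
Let $k(x_1)$ and $a(\zeta)$ be smooth scalar functions, uniformly bounded together with each of their derivatives, with $a$ compactly supported in $\Omega$ in the variables $(t,p,\tau)$. Let $\Lambda\geq1$ and $\delta\le1$. If $\Lambda\le|x|\le\delta/h$ on the support of $b=k(x_1)a(\zeta)$, then for each $\ell$,
\[
\bigl|h^{-1}W\bigl(p_1k'(x_1)\,a(\zeta)\,\Pi^\ell(x)\bigr)\bigr|\le C\bigl(\Lambda^{-1}+\sqrt\delta\bigr).
\]
\end{prop}

\begin{dem}
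We write $\Pi=\Pi^\ell$, $b_\eta=k\,\partial_\eta a$, and $x^\perp=(-x_2,x_1)=\nabla_p\eta$.

\medskip\noindent{\bf First step: the correctors.} Call a matrix $Z$ off-diagonal if $\Pi^jZ\Pi^j=0$ for all $j$. For such $Z$, the equation $i[V(x),B]=Z$ has the solution
\[
B=\sum_{j\neq j'}\frac{\Pi^jZ\Pi^{j'}}{i(j-j')|x|}.
\]
Differentiating $\Pi^2=\Pi$ shows that $p\cdot\nabla_x\Pi$ is off-diagonal. Differentiating $V\Pi^j=j|x|\Pi^j$ in the direction $x^\perp$ shows that $V(x^\perp)$ is off-diagonal, and so is $[V(x^\perp),\Pi]_+$. Hence there are matrices $B_1(x,p)$ and $B_2(x)$, smooth for $x\ne0$ and homogeneous in $x$ of degrees $-2$ and $0$, such that
\[
i[V,B_1]=-p\cdot\nabla_x\Pi,\qquad i[V,B_2]=\tfrac12[V(x^\perp),\Pi]_+ .
\]
We use the test symbol $A=b\,\Pi+b\,B_1+h\,b_\eta B_2$.

\medskip\noindent{\bf Second step: the remainders.} On the support of $b$ we have $1\le|x|\le1/h$, so $\nabla_x\eta$ and $h\nabla_p\eta$ are $\cO(1)$. Consider the product of $b$ or $b_\eta$ by one of the matrices $\Pi,B_1,B_2$, of degree $-n$ in $x$. This product and its image by $p\cdot\nabla_x$ are $\cO(|x|^{-n})$, and its image by $\cL_1$ is $\cO(|x|^{1-n})$. Since $p\cdot\nabla_xb=p_1k'a$, we obtain
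\begin{align*}
\cL(b\,\Pi)&=h^{-1}p_1k'a\,\Pi+h^{-1}b\;p\cdot\nabla_x\Pi-\tfrac12b_\eta[V(x^\perp),\Pi]_++\cO(1),\\
\cL(b\,B_1)&=-h^{-1}b\;p\cdot\nabla_x\Pi+h^{-1}\cO(|x|^{-2})+\cO(1),\\
\cL(h\,b_\eta B_2)&=\tfrac12b_\eta[V(x^\perp),\Pi]_++\cO(1).
\end{align*}
Adding these lines,
\[
\cL A=h^{-1}p_1k'a\,\Pi+h^{-1}r_1+r_2,\qquad r_1=\cO(|x|^{-2}),\quad r_2=\cO(1),\quad A=\cO(1),
\]
and all these symbols are supported in $\{\Lambda\le|x|\le\delta/h\}$. There we have $|x|^{-2}\le2\Lambda^{-2}|Y_\Lambda|^{-2}$ and $1\le2|Y_{\delta/h}|^{-2}$. Lemma~\ref{lem:smooth} with the parameter $\Lambda$ gives $|W(r_1)|\le Ch/\Lambda$. With the parameter $\delta/h$, it gives $|W(r_2)|\le C\delta$ and $|W(\cL A)|\le C\sqrt\delta$.
\end{dem}

\section{Scattering for the model equation}\label{sec:scat}

Only the moduli of the scattering coefficients of \eqref{eq:model} are needed. Following Majorana \cite{Ma}, we read them off a single angle, which is the same for spin $1$ and spin $1/2$.

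\begin{prop}\label{prop:scat}
As $x_1\to-\infty$ and $x_1\to+\infty$, the projector $U^*\Pi^\ell(x)U$ has limits $P^\ell_{in}(\zeta)$ and $P^\ell_{out}(\zeta)$, locally uniformly in $\zeta\in\Omega\times\R$. The matrix $\bigl(\tr P^\ell_{out}P^j_{in}\bigr)_{\ell,j}$ is the matrix of \eqref{eq:link}.
\end{prop}

\begin{dem}
Identify $x$ with $(x_1,x_2,0)\in\R^3$, so that $V(x)=x\cdot J$. Let $G(x_1,\zeta)\in SO(3)$ solve
\[
p_1\partial_{x_1}Gy=x\times Gy\quad(y\in\R^3),\qquad G(0,\zeta)={\rm Id}.
\]
By \eqref{eq:spin}, $U(y\cdot J)U^*=(Gy)\cdot J$, since both sides solve the same Cauchy problem. So the $U^*\Pi^\ell U$ are the eigenprojectors of $n\cdot J$, where $n=G^{-1}x/|x|$. As $x\times x=0$,
\[
|p_1\partial_{x_1}n|=\Bigl|p\cdot\nabla_x\frac x{|x|}\Bigr|=\frac{|\eta|}{|x|^2}\le\frac{|\eta|}{x_1^2}.
\]
Hence $n$ has locally uniform limits $n_{in}$ at $-\infty$ and $n_{out}$ at $+\infty$. This proves the first claim. Put $c=n_{in}\cdot n_{out}$.

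\medskip\noindent{\bf The angle.} The halves $\sigma_j/2$ of the Pauli matrices also satisfy \eqref{eq:spin}. The two-level system $ip_1\partial_{x_1}w=\frac12(x\cdot\sigma)w$ thus leads to the same vector $n$, and to the projectors $\frac12({\rm Id}\pm n\cdot\sigma)$. A solution of norm $1$ which is on the upper level at $+\infty$ therefore has, at $-\infty$, the weight
\[
\tfrac14\tr\bigl[({\rm Id}-n_{in}\cdot\sigma)({\rm Id}+n_{out}\cdot\sigma)\bigr]=\tfrac12(1-c)
\]
on the lower level. Parametrize the line by $x=s|p|^{-1/2}p+x^0$, with $x^0\perp p$ and $|x^0|=|\eta|/|p|$. The matrices $p\cdot\sigma$ and $x^0\cdot\sigma$ anticommute, so in a suitable orthonormal basis the system is
\begin{equation}\label{eq:LZ}
i\,\partial_sw=\begin{pmatrix}s/2&g\\ g&-s/2\end{pmatrix}w,\qquad g=\frac{|\eta|}{2|p|^{3/2}} .
\end{equation}
The first basis vector spans the lower level at $-\infty$ and the upper level at $+\infty$. Lemma~\ref{lem:LZ} of the Appendix gives $\frac12(1-c)=e^{-2\pi g^2}=T$.

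\medskip\noindent{\bf The transition probabilities.} By \eqref{eq:spin}, every rotation of $\R^3$ is implemented by a unitary conjugation of the $J_j$. To compute the traces, we may thus assume that
\[
n_{in}=(1,0,0),\qquad n_{out}=(1-2T,\sqrt2\,\theta,0),\qquad\theta=\sqrt{2T(1-T)}.
\]
Then $P^+_{in},P^-_{in},P^0_{in}$ project on the three vectors of the canonical basis. The unit eigenvectors of $n_{out}\cdot J=V(1-2T,\sqrt2\,\theta)$ for the eigenvalues $+1,-1,0$ are
\[
(1-T,\;T,\;\theta),\qquad(T,\;1-T,\;-\theta),\qquad(-\theta,\;\theta,\;1-2T).
\]
The squares of their components are the rows of the matrix of \eqref{eq:link}.
\end{dem}

\section{Branching of the two-scale Wigner measure}\label{sec:meas}

We now prove Theorem~\ref{theo:main} by applying Proposition~\ref{prop:flux} with two choices of $k$ and $a$. We keep the subsequence of Proposition~\ref{prop:inner}, which does not affect $\nu$. Fix a smooth function $K$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$, and put $\chi(s)=1-K(|s|)$.

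\subsection{Finite values of $\eta$}\label{sec:finite}

Let $a\in\Cc(\Omega\times\R)$, $\Lambda\geq1$ and $\delta\le1/(3C_0)$, and take
\[
k(x_1)=K(x_1/\Lambda)-K(hx_1/\delta).
\]
For small $h$, \eqref{eq:size} shows that $\Lambda\le|x|\le3C_0\delta/h$ on the support of $ka$. By Proposition~\ref{prop:flux},
\[
\Bigl|h^{-1}W\Bigl(\frac{p_1}\Lambda K'\bigl(\frac{x_1}\Lambda\bigr)a\,\Pi^\ell\Bigr)
-W\Bigl(\frac{p_1}\delta K'\bigl(\frac{q_1}\delta\bigr)a\,\Pi^\ell\Bigr)\Bigr|\le C\bigl(\Lambda^{-1}+\sqrt\delta\bigr).
\]
The first symbol is a fixed element of $\Cc(\R^2\times\Omega)$, to which Proposition~\ref{prop:inner} applies. For small $h$, the second one is unchanged if we multiply it by $\chi(q\wedge p)$. It is then an observable of $\mathcal A$ vanishing at $\eta=\pm\infty$, to which \eqref{eq:two} applies. Letting $\eps\to0$, we get
\[
\Bigl|\tr\iint\frac1\Lambda K'\bigl(\frac{x_1}\Lambda\bigr)a\;U^*\Pi^\ell U\,dx_1\,m(d\zeta)
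-\int\frac{p_1}\delta K'\bigl(\frac{q_1}\delta\bigr)a\,d\nu^\ell\Bigr|\le C\bigl(\Lambda^{-1}+\sqrt\delta\bigr).
\]
Now let $\Lambda\to\infty$, using Proposition~\ref{prop:scat}, and $\delta\to0$, using \eqref{eq:trace}. The same argument with $k(-x_1)$ treats the ingoing side. We obtain
\begin{equation}\label{eq:key}
\nu^\ell_{out}=\tr(P^\ell_{out}\,m),\qquad\nu^\ell_{in}=\tr(P^\ell_{in}\,m)\qquad\text{on }\Omega\times\R .
\end{equation}

Write $m=N(\zeta)\tr m$, where $N$ is a nonnegative matrix of trace $1$. The density of $\nu^j_{in}$ with respect to $\tr m$ is $\tr(P^j_{in}N)$. By mutual singularity, at almost every $\zeta$ two of these three densities vanish. A nonnegative matrix with a zero diagonal entry vanishes on the corresponding row and column, so $N(\zeta)$ is equal to the remaining projector $P^j_{in}(\zeta)$. Thus $m=\sum_jP^j_{in}\,\nu^j_{in}$, and \eqref{eq:key} yields
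\[
\nu^\ell_{out}=\sum_j\tr\bigl(P^\ell_{out}P^j_{in}\bigr)\,\nu^j_{in}.
\]
By Proposition~\ref{prop:scat}, this is \eqref{eq:link} on $\{|\eta|<\infty\}$.

\subsection{Infinite values of $\eta$}

Here $T=0$, and we must show that $\nu^\ell_{out}=\nu^\ell_{in}$ on $\{\eta=\pm\infty\}$. Let $a_0\in\Cc(\Omega)$, $R\geq C_0$ and $h\le\gamma\le\delta\le1/(4C_0)$, and take
\[
k(x_1)=\chi(hx_1/\delta),\qquad a(\zeta)=a_0(t,p,\tau)\,K(\pm\eta/R)\,\chi(h\eta/\gamma).
\]
The derivatives of $k$ and $a$ are bounded uniformly in all the parameters. By \eqref{eq:size}, $R/C_0\le|x|\le4C_0\delta/h$ on the support of $ka$. Proposition~\ref{prop:flux} gives
\[
\Bigl|W\Bigl(\frac{p_1}\delta\chi'\bigl(\frac{q_1}\delta\bigr)\,\chi\bigl(\frac{q\wedge p}\gamma\bigr)\,a_0\,K\bigl(\pm\frac\eta R\bigr)\,\Pi^\ell\Bigr)\Bigr|\le C\bigl(R^{-1}+\sqrt\delta\bigr).
\]
This observable belongs to $\mathcal A$, so we can let $\eps\to0$ by \eqref{eq:two}. The contribution of $\mu$ is an integral over $\{0<|q\wedge p|\le2\gamma\}$, which tends to $0$ with $\gamma$ by dominated convergence. The contribution of $\nu$ does not depend on $\gamma$. We next let $\delta\to0$. Since $\int_{-\infty}^0\chi'=1=-\int_0^{+\infty}\chi'$, \eqref{eq:trace} gives
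\[
\bigl|\bigl\langle\nu^\ell_{in}-\nu^\ell_{out},\;a_0\,K(\pm\eta/R)\bigr\rangle\bigr|\le C/R .
\]
As $R\to\infty$, $K(\pm\eta/R)$ converges boundedly to the indicator function of $\{\eta=\pm\infty\}$. This completes the proof of Theorem~\ref{theo:main}.\hfill$\Box$

\begin{rmq}
{\rm Formula \eqref{eq:key} holds without any assumption on the ingoing traces. The entries of $m$ which are off-diagonal for the projectors $P^j_{in}$ record the interferences between the modes, which the measures $\nu^j_{in}$ do not see.}
\end{rmq}

\appendix
\section{Appendix: The Landau--Zener formula for two levels}

The following result is classical \cite{La,Ze,Ma}. We include a proof, based on the standard integral representation of the Weber functions.

\begin{lem}\label{lem:LZ}
For $g\geq0$, the system \eqref{eq:LZ} has a solution such that $|w_1|\to1$ and $w_2\to0$ as $s\to+\infty$, and $|w_1|\to e^{-\pi g^2}$ as $s\to-\infty$.
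\end{lem}

\begin{dem}
The case $g=0$ is trivial, so let $g>0$. Put $\omega=e^{i\pi/4}$. Cut the complex plane along $\omega\R_+$ and take $\arg z\in(-7\pi/4,\pi/4)$, so that $|z^{-ig^2}|=e^{g^2\arg z}$ is bounded. Define
\[
F(s)=\frac1{\sqrt{2\pi}}\int_{1+\omega\R}z^{-ig^2}E(z,s)\,dz,\qquad E(z,s)=e^{i(z-s)^2/2}.
\]
The function $E$ has Gaussian decay in the directions $\pm\omega$, and $(\partial_s^2-is\partial_s)E=i\partial_z(zE)$. An integration by parts gives $F''-isF'+g^2F=0$. This means that $w=e^{-is^2/4}(F,\,iF'/g)$ solves \eqref{eq:LZ}.

For $s\neq0$, the same integral over the line $s+\omega\R$ is
\[
F_0(s)=\frac\omega{\sqrt{2\pi}}\int_\R(s+\omega y)^{-ig^2}e^{-y^2/2}\,dy .
\]
By dominated convergence, $s^{ig^2}F_0(s)\to\omega$ as $|s|\to\infty$. Since $\arg s=-\pi$ for $s<0$, we get $|F_0|\to1$ at $+\infty$ and $|F_0|\to e^{-\pi g^2}$ at $-\infty$. Moreover $F_0'=O(1/|s|)$, because $|s+\omega y|\geq|s|/\sqrt2$.

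For $s>0$, Cauchy's theorem gives $F=F_0$. For $s<0$, the difference $F-F_0$ consists of the integrals along the two sides of the cut. There $|E(\omega y,s)|=e^{-y^2/2-|s|y/\sqrt2}$ with $y\geq0$, so $F-F_0=O(1/|s|)$.
\end{dem}

\end{document}
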